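\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uv}{\underline{v}}

\begin{document}

\title[A Short Proof for On-Chain Auctions]{A Short Proof of the Censorship Equilibrium\\ in On-Chain Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bid in an on-chain auction counts only if a block proposer includes it, and a rival can pay the proposer to leave it out. Fox, Pai and Resnick (2023) construct an equilibrium of a single-block second-price auction in which one such rival faces $n$ honest bidders and wins with probability tending to one. We give a short proof of their result. Instead of computing an honest bidder's payoff, we compare each tip with a tip of zero, and the difference is an explicit quadratic. One argument covers both their uniform and their general case, including all off-path tips.

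We also correct the rate. With uniform values, the probability of an honest winner is asymptotic to $w_*/n$, where $w_*\approx0.222$. The bound $O(n^{-3/2})$ given in the original paper is false.
\end{abstract}

\maketitle

\section{Introduction}

A blockchain may promise to record every valid transaction sooner or later, but an auction has a deadline. If the deadline allows only one block, then one proposer decides which bids take part. Bidders can reward the proposer for inclusion by attaching tips, and a competitor can reward the proposer for exclusion by offering a bribe.

Fox, Pai and Resnick \cite{FPR}, henceforth FPR, model this contest. Their main result is an explicit equilibrium with $n\ge2$ honest bidders and one colluding bidder. Honest bidders below a cutoff tip nothing. The colluding bidder buys out all the bids whenever his value covers the total tip, and otherwise stays out. FPR prove this for uniform values (their Proposition 3), and then for a class of distributions of honest values (their Proposition 6).\footnote{We refer to the arXiv version of \cite{FPR} and number its propositions in order of appearance.}

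In this paper we prove both statements at once, under the same hypotheses. The original proof writes the honest bidder's payoff as an $(n-1)$-fold integral, differentiates it, and solves a pair of equations for the cutoff and the mean tip. It is then redone, with an integration by parts, for general distributions.

Our proof asks only when a tip changes anything. A tip of $x$ rescues the bid exactly when the colluding bidder's value falls in an interval of length $x$. The other bidders' tips determine where that interval lies, but not its length. The gain over tipping nothing is therefore
\[
x\,\bigl(S(v)-S(\uv)-x\bigr)\qquad\text{for }0\le x\le\tfrac12,
\]
where $S(v)$ is the surplus of type $v$ in an ordinary second-price auction among the honest bidders and $\uv$ is the cutoff. The equilibrium tip can be read off from this formula. The same comparison rules out $x>\frac12$ in one line, so optimality is global. This includes deviations that push the total tip above $1$, which the original first-order condition does not examine.

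We then turn to the rate at which honest bidders lose out. FPR's Proposition 4 implies that with uniform values they win with probability $O(n^{-3/2})$. We cannot reprove that statement, because it is false. We show that the probability has exact order $1/n$ and find the constant. The economic conclusion is unchanged: the colluding bidder almost always wins, and the seller earns almost nothing. Finally, we give a short proof of FPR's result on concurrent proposers.

\section{Related Literature}

The model and the equilibrium strategies are due to FPR, and theirs is the only earlier proof we know. We keep two of their ideas. The first is that the colluding bidder censors everything or nothing when tips are at most a $1/n$ fraction of values. Our Lemma \ref{lem:bribe} is their Lemma 1, extended to off-path tips and proved here in full. The second is that a uniformly distributed colluding bidder makes the chance of inclusion linear in the tips. Truthful bidding in a second-price auction goes back to Vickrey \cite{V}.

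FPR describe tips as a public good, and the closest model in that literature is the subscription game with an uncertain cost threshold, introduced by Nitzan and Romano \cite{NR}. Barbieri and Malueg \cite{BM} add private values and show that a uniform threshold leads to very simple equilibrium strategies. The quadratic above is the same phenomenon. Here the threshold is set by a strategic player, and a contributor's benefit depends on the other contributors' values. The quadratic is also the profit function of a linear Cournot firm with private costs. Hurkens \cite{H} shows that the kink in ``linear'' demand cannot be ignored in such models. Our separate treatment of large tips deals with the analogous kink.

Recent work on censorship has concentrated on remedies. Saraf, Kaklamanis, Wadhwa and Elsheimy \cite{SKWE} compute the cost of bribing concurrent proposers when tips are exogenous. Alpos, Heimbach, Nayak and Wadhwa \cite{AHNW} build a sealed-bid protocol from timestamps and inclusion lists. Our proofs use none of these results.

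\section{Modelling the Auction}

One good is sold by a second-price auction with no reserve price. The bidders are $0,1,\dots,n$. They have independent private values and quasilinear utility. The \emph{colluding} bidder $0$ has value $v_0\sim U[0,1]$. The \emph{honest} bidders $1,\dots,n$ have values drawn from a distribution $F$ with a density and with support $[0,1]$. Play proceeds as follows.
\begin{enumerate}
\item The honest bidders simultaneously choose sealed bids $b_i\ge0$ and public tips $t_i\ge0$.
\item Bidder $0$ sees the tips and submits his own bid. He may also offer the proposer a bribe to omit a set of honest bids.
\item The proposer accepts exactly when the bribe is at least the sum of the tips on that set. All bids not omitted enter the block, and only their tips are paid.
\item The auction is run on the bids in the block.
\end{enumerate}
The proposer's rule maximizes his income, so only the bidders' incentives need checking. Ties in the auction go against bidder $0$.\footnote{Ties have probability zero on the equilibrium path. The convention only settles whether bidder $0$ can win in boundary cases.}

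Following FPR, an \emph{equilibrium} is a perfect Bayesian equilibrium, with unrestricted off-path beliefs, that has two further properties. Honest bidders bid their values and share one tipping function. Bidder $0$ bids his value if he believes that this bid can win, and bids $0$ otherwise.

We write $T=t_1+\dots+t_n$ for the total tip and $a^+=\max\{a,0\}$.

\section{Results}

\subsection{Two Bidder Case}
The case $n=1$, solved by FPR, is a useful guide. Suppose that bidder $0$ censors exactly when his value is at least the tip. A tip $x\le1$ then survives with probability $x$ and earns $x(v-x)$, so the best tip is $v/2$. The general problem will reduce to this one, with $v$ replaced by $S(v)-S(\uv)$.

\subsection{Three or More Bidders}
Let $n\ge2$. If $M$ is the largest of $n-1$ honest values, define
\begin{equation}\label{eq:S}
S(v)=\E\bigl[(v-M)^+\bigr]=\int_0^v\Prob[M<\theta]\,d\theta=\int_0^vF^{n-1}(\theta)\,d\theta .
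\end{equation}
We impose FPR's condition on $F$. The uniform distribution satisfies it, since there $S(v)=v^n/n$.

\begin{assumption}\label{ass}
$S(v)\le v/n$ for every $v\in[0,1]$.
\end{assumption}

We begin with bidder $0$. The point of the following lemma is that he cannot win for less than $\min\{1,T\}$, whichever bids he removes.

\begin{lemma}\label{lem:bribe}
Fix any tips, and suppose bidder $0$ is certain that $b_j\ge\min\{1,nt_j\}$ for every honest $j$. It is then optimal for him to pay $T$ to omit all honest bids and bid $v_0$ if $v_0\ge T$, and to offer nothing and bid $0$ if $v_0<T$. In the latter case a bid of $v_0$ could not win.
\end{lemma}

\begin{proof}
Suppose he wins while the set $K$ of honest bids remains in the block. The bribe is at least $\sum_{j\notin K}t_j$. Since $|K|\le n$, the price is
\[
\max_{j\in K}b_j\ \ge\ \min\Bigl\{1,\ n\max_{j\in K}t_j\Bigr\}\ \ge\ \min\Bigl\{1,\ \sum_{j\in K}t_j\Bigr\},
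\]
where an empty maximum is $0$. So he spends at least $\min\{1,T\}$ in all. As $v_0\le1$, and losing pays at most $0$, his payoff never exceeds $(v_0-T)^+$. The stated strategy earns exactly this. If $v_0<T$, the display with $K=\{1,\dots,n\}$ shows that some honest bid is at least $v_0$.
\end{proof}

We can now state the main result.

\begin{proposition}[FPR, Propositions 3 and 6]\label{prop:main}
Let $n\ge2$ and let $F$ satisfy Assumption \ref{ass}. The equation
\begin{equation}\label{eq:cut}
\int_0^1F^{n-1}(\theta)\,d\theta-\int_{\uv}^1F^n(\theta)\,d\theta=\frac{n+1}{n-1}\int_0^{\uv}F^{n-1}(\theta)\,d\theta
\end{equation}
has a unique solution $\uv\in[0,1]$, this solution lies in $(0,1)$, and the following strategies form an equilibrium.
\begin{itemize}
\item An honest bidder with value $v$ bids $v$ and tips
\begin{equation}\label{eq:tip}
t(v)=\tfrac12\bigl(S(v)-S(\uv)\bigr)^+ .
\end{equation}
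\item If $v_0\ge T$, bidder $0$ offers $T$ for the omission of all honest bids and bids $v_0$. Otherwise he offers nothing and bids $0$.
\item The proposer takes this bribe when it is offered, and otherwise includes every bid.
\end{itemize}
The expected total tip is $\E[T]=\frac{n}{n-1}S(\uv)$.
\end{proposition}

The proof is in Appendix \ref{app:main}. It shows that \eqref{eq:cut} has a simple meaning: the cutoff type's auction surplus equals the expected total tip of the other honest bidders. The failure of the auction follows without solving for $\uv$.

\begin{corollary}\label{cor}
In this equilibrium an honest bidder wins with probability $\frac n{n-1}S(\uv)\le\frac1{n-1}$. The seller's expected revenue is at most this probability.
\end{corollary}

\begin{proof}
An honest bidder wins exactly when $v_0<T$. By Assumption \ref{ass} we have $T\le\frac12$, so this event has probability $\E[T]$, and also $nS(\uv)\le1$. The price is at most $1$ on this event and is $0$ otherwise.
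\end{proof}

\subsection{Uniform Values}
For $F=U[0,1]$, equations \eqref{eq:tip} and \eqref{eq:cut} become $t(v)=\frac1{2n}(v^n-\uv^n)^+$ and
\begin{equation}\label{eq:cutU}
\frac{(n+1)\,\uv^n}{n(n-1)}-\frac{\uv^{n+1}}{n+1}-\frac1{n(n+1)}=0 .
\end{equation}
These are the formulas of FPR's Proposition 3. The outcome is governed by $w_n=\uv^n$, the probability that nobody tips.

\begin{proposition}\label{prop:rate}
Let $F=U[0,1]$. Then $\frac1{10}<w_n<\frac13$ for every $n\ge2$, and $w_n$ converges to the unique $w_*\in(0,1)$ with $w_*(3-\ln w_*)=1$, which is approximately $0.222$. Moreover,
\begin{align*}
\Prob[\text{an honest bidder wins}]&=\frac{w_n}{n-1},\\
\Prob[\text{the bidder with the highest value wins}]&=\frac1{n+1}+\frac{w_n}{n-1}.
\end{align*}
\end{proposition}

The proof is in Appendix \ref{app:rate}. FPR's Proposition 4 asserts that $1/n\le w_n\le1/\sqrt n$ for large $n$. By Proposition \ref{prop:rate}, the lower bound holds for all $n\ge10$ and the upper bound fails for all $n\ge100$. The error arises when they substitute $\uv^n=1/\sqrt n$ into \eqref{eq:cutU} and take the first term to be dominant. The first two terms are both asymptotic to $n^{-3/2}$ and cancel up to $O(n^{-5/2}\log n)$, so the third term decides the sign.

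The chance of an honest winner is thus smaller than $1/n$, but neither it nor the chance of an efficient allocation is $o(1/n)$.

\section{Restoring Censorship Resistance}

FPR's remedy is to have $m\ge2$ proposers act at once and to make tips conditional. Let $n=1$, and allow the two values any independent distributions with densities and support $[0,1]$. Bidder $1$ posts a pair of tips $0\le\ell\le h$. A proposer who includes his bid receives $h$ if no other proposer does, and $\ell$ otherwise. Bidder $0$ sees the tips, bids, and offers each proposer the same bribe $z\ge0$ for omission. The proposers then decide simultaneously, and one inclusion is enough for the bid to count.

Under the prior, removing bidder $1$ is worth $C(v_0)=v_0-\E_{v_1}[(v_0-v_1)^+]\le1$ to bidder $0$.

\begin{proposition}[FPR, Proposition 8]\label{prop:mcp}
The following strategies form an equilibrium.
\begin{itemize}
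\item Both bidders bid their values, and bidder $1$ posts $(\ell,h)=(0,1)$.
\item Bidder $0$ offers $z=h$ if $C(v_0)\ge mh$, and $z=0$ otherwise.
\item Each proposer independently omits the bid with probability
\[
p=\begin{cases}0,&z<\ell,\\[2pt] \bigl(\frac{z-\ell}{h-\ell}\bigr)^{1/(m-1)},&\ell\le z<h,\\[2pt] 1,&z\ge h.\end{cases}
\]
\end{itemize}
On the equilibrium path no tip or bribe is paid, and the outcome is that of the ordinary second-price auction.
\end{proposition}

The proof, in Appendix \ref{app:mcp}, replaces FPR's convexity argument with the inequality $z\ge hp^{m-1}$. This inequality expresses their own intuition: a proposer who omits the bid must be compensated for the chance of being its only includer.

\section{Discussion}

The uniform distribution of $v_0$ is used through one fact, that the probability of an interval in $[0,1]$ is its length. Assumption \ref{ass} keeps tips small enough for Lemma \ref{lem:bribe} and makes large tips unprofitable. Like FPR, we do not treat a non-uniform colluding bidder when $n\ge2$, and we do not claim that the equilibrium is unique.

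We have not addressed their extensions to a positive reserve price or to several consecutive blocks. Their asymptotic arguments for both extensions quote the rate from their Proposition 4, and should be revisited in the light of Proposition \ref{prop:rate}.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}

\emph{The cutoff.} Subtracting $S(\uv)$ from both sides of \eqref{eq:cut} and rescaling gives
\[
(n-1)\cdot\frac12\int_{\uv}^1F^{n-1}(\theta)\bigl(1-F(\theta)\bigr)\,d\theta=S(\uv).
\]
As $\uv$ runs over $[0,1]$, the left side decreases strictly to $0$ and the right side increases strictly from $0$. Both are continuous, so there is a unique solution, and it is interior.

Since $t(v)=\frac12\int_{\uv}^1F^{n-1}(\theta)\one\{v>\theta\}\,d\theta$, the left side is $(n-1)\E[t(v_j)]$. This gives the formula for $\E[T]$. Also, $t(v)\le v/(2n)$ by Assumption \ref{ass}. The total tip $R$ of any $n-1$ honest bidders therefore satisfies
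\begin{equation}\label{eq:R}
\E[R]=S(\uv)\qquad\text{and}\qquad 0\le R\le\tfrac12 .
\end{equation}

\emph{Bidder $0$.} He believes that honest bids are truthful, and updates about each bidder separately. Every tip in $[0,t(1)]$ is used by some type, and there he applies Bayes' rule. He attributes any higher tip to the value $1$. Since $t(v)\le v/n$, he is always certain that $b_j\ge\min\{1,nt_j\}$. By Lemma \ref{lem:bribe}, his strategy is optimal after every vector of tips, and his bid is as the definition of equilibrium requires.

\emph{Honest bidders.} Fix an honest bidder with value $v$. Let $M$ be the highest value and $R$ the total tip among the other $n-1$. If she tips $x$, her bid is included exactly when $v_0<R+x$, and bidder $0$ then bids $0$. Her sealed bid does not affect this event, so bidding $v$ is optimal whatever she tips. Writing $U(x)$ for her resulting payoff,
\[
U(x)-U(0)=\E\bigl[\one\{R\le v_0<R+x\}\,(v-M)^+\bigr]-x\,\Prob[v_0<R+x].
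\]
Given the other honest values, the interval $[R,R+x)$ contains $v_0$ with probability at most $x$. If $x\le\frac12$, then $R+x\le1$ and the probability is exactly $x$. So \eqref{eq:S} and \eqref{eq:R} give
\begin{align*}
U(x)-U(0)&=x\bigl(S(v)-S(\uv)-x\bigr)&&\text{if }x\le\tfrac12,\\
U(x)-U(0)&\le x\bigl(S(v)-\tfrac12\bigr)\le0&&\text{if }x>\tfrac12,
\end{align*}
where the second line uses $\Prob[v_0<R+x]\ge\frac12$ and $S(v)\le\frac1n\le\frac12$. The quadratic is maximized on $[0,\frac12]$ at $x=t(v)$, where it is nonnegative. Hence $t(v)$ is optimal among all tips.\qed

\subsection{Proof of Proposition \ref{prop:rate}}\label{app:rate}

Put $y=1/w_n>1$. Multiply \eqref{eq:cutU} by $n(n+1)y$ and use $\frac{(n+1)^2}{n-1}=n+3+\frac4{n-1}$ to get
\[
y=3+\frac4{n-1}+n\bigl(1-y^{-1/n}\bigr).
\]
The last term lies in $(0,\ln y]$, so $y>3$ and $y-\ln y\le7$. The function $y-\ln y$ is strictly increasing on $[1,\infty)$ and exceeds $7$ at $y=10$. Thus $3<y<10$. On this range the last term is $\ln y+O(1/n)$, so $y-\ln y\to3$. Therefore $y$ converges to the unique root of $y-\ln y=3$ in $(1,\infty)$, which is $1/w_*$.

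The first probability is Corollary \ref{cor} with $S(\uv)=w_n/n$. For the second, note that $T\le\max_{j\ge1}v_j$. Apart from ties, the highest value wins in exactly two disjoint cases: $v_0>\max_{j\ge1}v_j$, which has probability $1/(n+1)$, and $v_0<T$.\qed

\subsection{Proof of Proposition \ref{prop:mcp}}\label{app:mcp}

\emph{Proposers.} If each of the others omits with probability $p$, then including pays $\ell+(h-\ell)p^{m-1}$. In the three cases defining $p$, this is respectively greater than, equal to, and at most $z$. So $p$ is a best response. In all three cases $z\ge hp^{m-1}$.

\emph{Bidder $0$.} He keeps his prior after any tips, which agrees with Bayes' rule because all types of bidder $1$ post the same pair. Inclusion does not depend on his bid, so he optimally bids $v_0$. Writing $C=C(v_0)$, his gain from offering $z$, relative to facing bidder $1$ with no bribe, is
\[
Cp^m-mzp\ \le\ (C-mh)\,p^m\ \le\ (C-mh)^+ .
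\]
His strategy attains this bound, since $z=h$ gives $p=1$ and $z=0<h$ gives $p=0$.

\emph{Bidder $1$.} Against the bid $v_0$, no choice of bid and tips earns more than $(v_1-v_0)^+$. A truthful bid with tips $(0,1)$ earns exactly this: as $C\le1<m$, bidder $0$ offers nothing, all $m$ proposers include the bid, and each receives $\ell=0$.\qed

\end{document}
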